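\documentclass[twocolumn,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\rot}{\mathrm{rot}\,}
\newcommand{\lap}{\Delta}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ls}{\Lambda_{\mathrm{s}}}
\newcommand{\Ld}{\Lambda_{\mathrm{d}}}

\begin{document}

\title{Gyratons on direct-product spacetimes in arbitrary higher-derivative theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct exact charged gyratons on direct products of two 2-spaces of constant curvature in an arbitrary local covariant theory of the metric and the electromagnetic field. The Lagrangian may be nonpolynomial and nonminimally coupled, and it may contain any finite number of derivatives. We show that the full field equations reduce to linear equations on the transverse space, which are solved one after another. For a nondegenerate theory they have a solution for every smooth source on the plane and on the hyperboloid. On the sphere, away from resonances, the only obstructions are three integral constraints which are the same in all theories. The equations are given in closed form for all Lagrangians depending on the Ricci scalar and the usual quadratic invariants. For the associated source-free waves, all possible corrections are generated by a single scalar. This allows us to prove that a four-dimensional spacetime of Petrov type II is universal if and only if it is locally a Khlebnikov--Ghanam--Thompson wave, which settles the remaining case in the classification of universal spacetimes in four dimensions.
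\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

A gyraton is the gravitational field of a beam which moves with the speed of light and carries both energy and intrinsic angular momentum. The first such solution is due to Bonnor \cite{Bonnor}. Frolov and Fursaev \cite{FF} and Frolov, Israel, and Zelnikov \cite{FIZ} studied gyratons on a flat background of any dimension, and charged and anti-de~Sitter gyratons were found soon afterwards \cite{FZ}.

Kadlecov\'a, Zelnikov, Krtou\v{s}, and Podolsk\'y \cite{KZKP} obtained gyratons of algebraic type II on the (anti-)Nariai, Bertotti--Robinson, and Pleba\'nski--Hacyan universes. These backgrounds are direct products of two 2-spaces of constant curvature. Their main result is that the Einstein--Maxwell equations reduce to linear equations on the transverse 2-space, which can be solved by Green functions. The construction was later carried over to the Melvin universe \cite{KK} and to higher dimensions \cite{KPZK}, and the equations for general Kundt gyratons were derived in \cite{PS}. All of these works use the Einstein equations.

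It was asked in \cite{KZKP} whether these gyratons are as insensitive to quantum and $\alpha'$ corrections as {\it pp}-waves \cite{AKHS}. Constancy of their scalar invariants does not decide the question, because the variation of a constant invariant need not be trivial. Two lines of later research are relevant here.

The first concerns universal spacetimes \cite{CGHP,HMPP,HPP}, which solve the vacuum equations of all higher-order theories up to one algebraic condition, and almost universal spacetimes \cite{KMPP}, for which one differential equation remains. Ortaggio \cite{Ortaggio} characterized the Einstein--Maxwell solutions with a non-null field which are universal. Recently, G\"urses, \c{S}i\c{s}man, and Tekin \cite{GST} treated waves on $M_2\times S^2$ and $M_2\times H^2$ in a generic theory of gravity, and Giacchini {\it et al.} \cite{GKPP} found waves on spherically symmetric Kundt backgrounds in quadratic and six-derivative gravity. The explicit waves on product backgrounds obtained in these works have a single profile function in $g_{uu}$, and their sources do not spin.

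The second line concerns gyratons in modified gravity. They were found in linearized nonlocal gravity in \cite{BPF}. Kol\'a\v{r}, M\'alek, Dengiz, and Kilicarslan \cite{KMDK} obtained exact gyratons in theories which are quadratic in the curvature and contain any number of derivatives. These are {\it pp}-waves of type III on a flat background. There, terms of higher order in the curvature drop out of the field equations. On a curved background they contribute at every order.

Even the vacuum problem is not fully resolved. Hervik, Pravda, and Pravdov\'a \cite{HPP} classified four-dimensional universal spacetimes of all Petrov types except type II. The undecided case, denoted $D\Psi_4\neq0$ in \cite{HPP,Ortaggio}, consists precisely of the source-free vacuum metrics of \cite{KZKP} in which the rotational terms cannot be removed.

In this paper we extend the main result of \cite{KZKP} from the Einstein--Maxwell theory to {\it every} local covariant theory of the metric and the electromagnetic field, and we allow the gyraton to be charged. We determine for which sources the solution exists, find the form of all corrections to the source-free waves, and complete the classification of \cite{HPP}. Our basic tool is the boost symmetry of the background. Counting boost weights is standard for Kundt spacetimes \cite{PPCM} and for horizons \cite{Wall}, and the boost was used in \cite{HPP} to recover the background as a limit. We use it to show that the Taylor expansion of the field equations about the background terminates.

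In Section \ref{sc:gyr} we specify the theories and the ansatz and derive the reduced equations, which are summarized in Section \ref{ssc:summary}. Section \ref{sc:special} deals with special cases: an explicit class of Lagrangians, source-free waves, and universal spacetimes. Integral properties of the gyratons are derived in Section \ref{sc:prop}, and the equations are solved in Section \ref{sc:green}. Three appendices contain the longer calculations.

\section{Gyratons in a general theory}\label{sc:gyr}

\subsection{The ansatz for the theory, metric and matter}\label{ssc:ansatz}

We consider an action $I=\int L\sqrt{-g}\,\dd^4x$. The scalar $L$ is constructed from the metric, the orientation, the Riemann tensor, the field $F=\dd A$, and finitely many covariant derivatives. We assume only that $L$ is smooth on an open, coordinate-invariant set of values of its arguments which contains those of the background. Writing
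\begin{equation}\label{var}
\delta I=-\int\Bigl(\tfrac12\EE^{\mu\nu}\delta g_{\mu\nu}+\MM^\mu\delta A_\mu\Bigr)\sqrt{-g}\,\dd^4x\;,
\end{equation}
the field equations with external sources are
\begin{equation}\label{feq}
\EE_{\mu\nu}=T_{\mu\nu}\;,\qquad \MM^\mu=J^\mu\;.
\end{equation}
The Einstein--Maxwell theory is the case $L=\frac12R-\Lambda-\frac14F_{\mu\nu}F^{\mu\nu}$. Invariance of the action gives the identities
\begin{equation}\label{noether}
\nabla_\mu\MM^\mu=0\;,\qquad \nabla^\mu\EE_{\mu\nu}=F_{\nu\mu}\MM^\mu\;.
\end{equation}

For the fields we adopt the ansatz of \cite{KZKP},
\begin{gather}
ds^2=ds_\perp^2-2\,\dd u\,\dd r-2H\,\dd u^2+2a_i\,\dd x^i\dd u\;,\label{metric}\\
H=-\tfrac12\Lambda_-r^2+g\,r+h\;,\label{H}\\
F=E\,\dd r\wedge\dd u+B\,\epsilon+\dd u\wedge\dd\varphi\;.\label{F}
\end{gather}
Here $ds_\perp^2=g_{\perp ij}\dd x^i\dd x^j$ is the plane, sphere, or hyperboloid of constant Gaussian curvature $\Lambda_+$, and $\epsilon$ is its area form. The quantities $\Lambda_\pm$, $E$, $B$ are constants, while $a_i$, $g$, $h$, $\varphi$ depend on $u$ and $x^i$.

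The background is obtained for $a_i=g=h=\varphi=0$. By its symmetries, $\MM^\mu$ vanishes on it, and $\EE_{\mu\nu}$ is a constant linear combination of the metrics of the two factors. The source-free equations are thus two algebraic conditions on $\Lambda_\pm$, $E$, $B$, cf.\ \cite{Sen}. We assume throughout that they are satisfied.

The gyraton is described by
\begin{equation}\label{source}
T=j_u\,\dd u^2+2j_i\,\dd x^i\dd u\;,\qquad J=\varrho\,\partial_r\;.
\end{equation}
The sources must obey the conservation laws corresponding to \eqref{noether}. These say that $j_i$ and $\varrho$ do not depend on $r$, and that
\begin{equation}\label{ju}
j_u=r\,(\Div j+E\varrho)+\iota(u,x^i)\;.
\end{equation}
The free data are therefore $\iota$, $j_i$, and the charge density $\varrho$, all with an arbitrary dependence on $u$.

\subsection{Geometry of the transverse space}\label{ssc:transverse}

A colon, a dot, and the symbols $\Div\!$ and $\lap$ denote the covariant derivative, scalar product, divergence, and Laplacian of $ds_\perp^2$. For functions of $u$ and $x^i$, $\dd$ is the transverse gradient. We also write $({\star}a)_i=\epsilon_i{}^ja_j$ and $\rot a=\epsilon^{ij}a_{j,i}$.

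We need the form of linear differential operators which act on functions and commute with the orientation-preserving isometries. If the result is a function, the operator is a polynomial $A(\lap)$. If the result is a 1-form, the operator is
\begin{equation}\label{invop}
\dd\,A(\lap)+{\star}\dd\,A'(\lap)\;.
\end{equation}
Indeed, the principal symbol is a homogeneous polynomial in a covector $\xi$ which is equivariant under rotations and is the same at all points. It is thus $c\,|\xi|^{2n}$ in the first case and $(c\,\xi+c'{\star}\xi)|\xi|^{2n}$ in the second. We subtract the corresponding operator and proceed by induction on the order.

The equation
\begin{equation}\label{Y}
Y_{:ij}+\Lambda_+Y g_{\perp ij}=0
\end{equation}
has a three-dimensional space of solutions, parametrized by the value and the gradient of $Y$ at any one point. For each of them, $X={\star}\dd Y$ is a Killing vector.

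\subsection{Gauge transformations}\label{ssc:gauge}

Three kinds of coordinate transformations preserve the ansatz. The first is the shift $r=\tilde r-\psi(u,x^i)$, under which \cite{KZKP}
\begin{equation}\label{shift}
a=\tilde a-\dd\psi\;,\quad g=\tilde g-\Lambda_-\psi\;,\quad\varphi=\tilde\varphi-E\psi\;.
\end{equation}
We use it to set $\Div a=0$, and we prescribe the sources in this gauge. Then
\begin{equation}\label{lambda}
a={\star}\dd\lambda
\end{equation}
for a function $\lambda(u,x^i)$. It is convenient to define
\begin{equation}\label{defs}
\begin{gathered}
w=-\bigl(\tfrac12\lap+\Lambda_+\bigr)\lambda\;,\qquad \chi=\varphi-B\lambda\;,\\
\hat h=h-\tfrac12\Lambda_+\lambda^2\;,\qquad Q_{ij}=\lambda_{:ij}-\tfrac12g_{\perp ij}\lap\lambda\;,
\end{gathered}
\end{equation}
and $Q^2=Q_{ij}Q^{ij}$.

The second is a $u$-dependent transverse isometry $x=f_u(\tilde x)$, generated by a $u$-dependent Killing vector $X={\star}\dd Y$. Substitution in \eqref{metric} and \eqref{F} gives, at corresponding points,
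\begin{equation}\label{moving}
\begin{gathered}
\tilde\lambda=\lambda+Y\;,\qquad\tilde g=g\;,\qquad\tilde\chi=\chi\;,\\
\tilde h=h-\dd\lambda\cdot\dd Y-\tfrac12|\dd Y|^2\;.
\end{gathered}
\end{equation}
If $Y$ satisfies \eqref{Y}, then $w$ and $Q_{ij}$ are unchanged. If also $w=0$, then $\lap\hat h$ is unchanged too. To see this, apply the identity
\begin{equation}
\lap\bigl(\dd y\cdot\dd Y+\Lambda_+yY\bigr)=\bigl(\dd Y\!\cdot\dd-\Lambda_+Y\bigr)(\lap+2\Lambda_+)y
\end{equation}
to $y=\lambda$ and $y=Y$.

The third is the boost $u=u_0+t\tilde u$, $r=\tilde r/t$ with a constant $t>0$. It leaves the background invariant and gives
\begin{equation}\label{boost}
(\tilde a_i,\tilde g,\tilde\varphi)=t\,(a_i,g,\varphi)\;,\qquad\tilde h=t^2h\;.
\end{equation}

\subsection{The field equations}\label{ssc:feq}

Let $\TT$ be a coordinate component of any tensor constructed covariantly from the fields, such as $\EE_{\mu\nu}$ or $\MM^\mu$. At a fixed transverse point, all coordinate derivatives of $g_{\mu\nu}$ and $F_{\mu\nu}$ are polynomials in $r$ and in the derivatives of $a_i$, $g$, $\varphi$, $h$. Hence $\TT$ is a smooth function $\TT(z)$ of finitely many variables $z$. We assign weights to these variables:
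\begin{equation}\label{weights}
\begin{array}{lcl}
r&:&1\;,\\
\partial_u^m\partial_i\cdots\partial_j\,(a_k,g,\varphi)&:&m+1\;,\\
\partial_u^m\partial_i\cdots\partial_j\,h&:&m+2\;.
\end{array}
\end{equation}
All weights are positive, and $z=0$ represents the background.

The boost multiplies each variable by $t$ raised to its weight. We denote the result by $t{\cdot}z$. It multiplies the component $\TT$ by $t^n$, where $n$ is the number of lower indices $u$ and upper indices $r$, minus the number of lower indices $r$ and upper indices $u$. Covariance thus means that
\begin{equation}\label{homog}
\TT(t{\cdot}z)=t^n\,\TT(z)\;,\qquad t>0\;.
\end{equation}
Since $t{\cdot}z\to0$ as $t\to0$, the ansatz never leaves the domain of $L$, and the left-hand side of \eqref{homog} is smooth in $t$ up to $t=0$. For $n<0$ this forces $\TT=0$. For $n\ge0$ we differentiate $n$ times at $t=0$, and we find that {\it $\TT$ is a polynomial in $z$ whose monomials all have total weight $n$}. No smallness of the fields has been assumed. In particular, all scalar invariants have their background values.

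We now go through the equations \eqref{feq}. The components $\EE_{rr}$, $\EE_{ri}$, $\MM^u$ have $n<0$ and vanish. The components $\EE_{ur}$, $\EE_{ij}$, $\MM^i$ have $n=0$. They equal their background values, so they vanish as well.

The components $\EE_{ui}$ and $\MM^r$ have $n=1$. They are linear in $r$ and in the transverse derivatives of $a_i$, $g$, $\varphi$, and they contain neither $h$ nor $u$-derivatives. The coefficient of $r$ is zero because the background is a solution. Let $v=(g,\lambda,\chi)$. The transverse isometries are symmetries of the background, so Section \ref{ssc:transverse} gives
\begin{equation}\label{weight1}
\begin{gathered}
\EE_{ui}\dd x^i=\sum_b\bigl(\dd A_b(\lap)v_b+{\star}\dd A'_b(\lap)v_b\bigr)\;,\\
\MM^r=\sum_bA''_b(\lap)v_b\;,
\end{gathered}
\end{equation}
with polynomials $A_b$, $A'_b$, $A''_b$.

Finally, $\EE_{uu}$ has $n=2$, and at $r=0$ it has the form
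\begin{equation}\label{weight2}
\EE_{uu}=C(\lap)h+\sum_bC_b(\lap)\,\partial_uv_b+\VV[v]\;.
\end{equation}
Here $\VV$ is an invariant quadratic form in $v$ and its transverse derivatives.

It is enough to impose the $uu$ equation at $r=0$. Indeed, if all other equations hold, then $\EE-T=y\,\dd u^2$ for some function $y$. This tensor is conserved, by \eqref{noether} and the conservation of the sources. The vector $\partial_r$ is geodesic, affinely parametrized, and divergence-free, so conservation means $\partial_ry=0$.

\subsection{Potentials}\label{ssc:pots}

The polynomials above are restricted by the fact that some choices of the fields describe the background in other coordinates.

First, let $g$, $\lambda$, $\chi$, $h$ be arbitrary functions of $u$ alone. The $(u,r)$ part of the metric then has constant curvature $\Lambda_-$, and the solution is locally the background. Therefore
\begin{equation}\label{test1}
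A''_b(0)=0\;,\qquad C(0)=0\;,\qquad C_b(0)=0\;.
\end{equation}

Second, apply \eqref{moving} to the background. This shows that \eqref{weight1} vanishes for $v=(0,Y,0)$. If $\Lambda_+\neq0$, we have $\lap Y=-2\Lambda_+Y$, so $A_2$, $A'_2$, $A''_2$ vanish at $-2\Lambda_+$. If $\Lambda_+=0$, the translation $Y=x^1$ shows that $A_2$ and $A'_2$ vanish at zero, and the rotation $Y=(x^1)^2+(x^2)^2$ shows that $A''_2$ has a double zero there. In both cases $A_2$ and $A'_2$ are divisible by $\lap+2\Lambda_+$, and $A''_2$ is divisible by $\lap(\lap+2\Lambda_+)$.

Thus $\lambda$ enters \eqref{weight1} only through $w$, and
\begin{equation}\label{m}
\begin{gathered}
\EE_{ui}\dd x^i=\dd m_1+{\star}\dd m_2\;,\qquad\MM^r=-\lap m_3\;,\\
(m_1,m_2,m_3)^{\mathrm T}=\Mat(\lap)\,(g,w,\chi)^{\mathrm T}\;,
\end{gathered}
\end{equation}
where $\Mat$ is a $3\times3$ matrix of polynomials. The $ui$ and Maxwell equations state that $m_1$, $m_2$, $m_3$ are potentials $p$, $q$, $c$ of the sources,
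\begin{equation}\label{pqc}
j=\dd p+{\star}\dd q\;,\qquad\varrho=-\lap c\;.
\end{equation}
Using \eqref{test1}, we also write $C=\PP(\lap)\lap$ and $C_b=N_b(\lap)\lap$.

\subsection{Summary of the gyraton solutions}\label{ssc:summary}

We have proved the following result. {\it Consider any theory of Section \ref{ssc:ansatz} and any direct-product solution of it. The fields \eqref{metric}--\eqref{F}, with $a={\star}\dd\lambda$ and $\varphi=\chi+B\lambda$, solve the exact field equations with the sources \eqref{source}, \eqref{ju} if and only if, for some choice of the potentials \eqref{pqc},}
\begin{gather}
\Mat(\lap)\,(g,w,\chi)^{\mathrm T}=(p,q,c)^{\mathrm T}\;,\label{eq1}\\
\bigl(\tfrac12\lap+\Lambda_+\bigr)\lambda=-w\;,\label{eq2}\\
\PP(\lap)\,\lap h=\iota-\sum_bN_b(\lap)\,\lap\,\partial_uv_b-\VV[v]\;.\label{eq3}
\end{gather}
{\it The polynomials $\Mat$, $\PP$, $N_b$ and the quadratic form $\VV$ depend only on the theory and the background.}

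Each equation is linear in its unknowns, and its right-hand side is known from the previous ones. The objects $\Mat$, $\PP$, $N_b$ are read off from the linearized field equations, and $\VV$ from their second-order terms. All higher orders vanish.

For the Einstein--Maxwell theory, $\PP=1$, $N_b=0$, and
\begin{equation}\label{MEM}
\Mat=\begin{pmatrix}1&0&E\\0&1&-B\\0&0&1\end{pmatrix}\;,
\end{equation}
see Section \ref{ssc:quadratic}. For $c=0$ we recover the equations of \cite{KZKP}. In a general theory the entries of $\Mat$ act as form factors of the source. Equation \eqref{eq2} receives no corrections at all.

\subsection{Other backgrounds and higher dimensions}\label{ssc:other}

The weight argument needs only the invariance of the background under the boost and under translations of $u$. In any dimension, let
\begin{equation}\label{nhg}
\begin{gathered}
ds^2_{\mathrm{bg}}=ds_\perp^2-2\,\dd u\,\dd r+r^2\Gamma\,\dd u^2+2r\,\omega_i\,\dd x^i\dd u\;,\\
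F_{\mathrm{bg}}=\dd(rE\,\dd u)+F_\perp
\end{gathered}
\end{equation}
be a source-free solution. Here $ds_\perp^2$, $\Gamma$, $\omega_i$, $E$ and the closed 2-form $F_\perp$ are arbitrary $u$- and $r$-independent transverse fields. This family includes the (anti-)de~Sitter and Melvin universes and the near-horizon geometries of extreme black holes \cite{KL}.

Add $-2(gr+h)\dd u^2+2a_i\dd x^i\dd u$ to the metric and $\dd u\wedge\dd\varphi$ to $F$, and take a conserved source \eqref{source}. Equations \eqref{weights} and \eqref{homog} and the last paragraph of Section \ref{ssc:feq} apply unchanged. In every theory, the field equations thus reduce to a linear transverse system for $(a_i,g,\varphi)$, followed by a linear transverse equation for $h$ with a quadratic source. The operators are then no longer polynomials in $\lap$, and we make no claim about their invertibility.

\section{Important special subclasses}\label{sc:special}

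\subsection{Lagrangians depending on quadratic invariants}\label{ssc:quadratic}

Let $L$ be an arbitrary smooth function of the five invariants
\begin{equation}\label{five}
I_A=\bigl(R,\;R_{\mu\nu}R^{\mu\nu},\;\mathcal G,\;F_{\mu\nu}F^{\mu\nu},\;F_{\mu\nu}{*F}^{\mu\nu}\bigr)\;,
\end{equation}
where $\mathcal G$ is the Gauss--Bonnet invariant. This class contains $f(R)$, quadratic and conformal gravity, the Born--Infeld and Euler--Heisenberg electrodynamics, and couplings such as $RF_{\mu\nu}F^{\mu\nu}$.

The derivatives $L_A=\partial L/\partial I_A$ are constant on the ansatz. The field equations therefore coincide with those of the tangent Lagrangian. Omitting its two topological terms, this is
\begin{equation}\label{Leff}
\tfrac12\bigl(\alpha R+\beta R_{\mu\nu}R^{\mu\nu}\bigr)-\Lambda_0-\tfrac14\varepsilon F_{\mu\nu}F^{\mu\nu}\;,
\end{equation}
with $\alpha=2L_1$, $\beta=2L_2$, $\varepsilon=-4L_4$, and $\Lambda_0=\sum_AI_AL_A-L$, all evaluated on the background.

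The field equations of \eqref{Leff} are calculated in Appendix \ref{apx:curv}. With $\Ls=\Lambda_++\Lambda_-$ and $\Ld=\Lambda_+-\Lambda_-$, the background conditions are
\begin{equation}\label{bgq}
\Lambda_0=\tfrac12\alpha\Ls\;,\qquad(\alpha+2\beta\Ls)\,\Ld=\varepsilon(E^2+B^2)\;.
\end{equation}
The polynomials are
\begin{equation}\label{Mq}
\Mat=\begin{pmatrix}M&0&\varepsilon E\\0&M&-\varepsilon B\\0&0&\varepsilon\end{pmatrix},\quad
\begin{aligned}M&=\alpha+\beta(\lap+2\Ls)\,,\\ \PP&=\alpha+\beta(\lap+2\Lambda_+)\,.\end{aligned}
\end{equation}
Equation \eqref{eq3} takes the form
\begin{equation}\label{hq}
\begin{split}
\PP(\lap)S_0={}&\iota-2a\cdot j+\varepsilon|\dd\chi|^2\\
&-2\beta\bigl(\Ld Q^2+2a^{(i:j)}s_{i:j}-s^2\bigr)\\
&+2\beta\bigl(\partial_u-a^i\partial_i+g\bigr)\lap g\;,
\end{split}
\end{equation}
where
\begin{equation}\label{sS0}
\begin{gathered}
s=\dd g+{\star}\dd w\;,\\
S_0=\lap\hat h+2w(w+\Lambda_+\lambda)-2\,\dd\lambda\cdot\dd w\;.
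\end{gathered}
\end{equation}
For $\alpha=\varepsilon=1$, $\beta=0$ these are the Einstein--Maxwell equations. In general, the spin and the energy of the gyraton excite massive fields, whose transverse masses differ when $\Lambda_-\neq0$.

\subsection{Kundt waves without gyratonic matter}\label{ssc:waves}

We return to an arbitrary theory and consider a region in which
\begin{equation}\label{ext}
g=\chi=0\;,\qquad(\lap+2\Lambda_+)\lambda=0\;.
\end{equation}
With $\lap\hat h=0$, these are the source-free Einstein--Maxwell waves of \cite{KZKP}. They describe, for example, the exterior of a neutral gyraton with $p=0$ and localized $q$ and $\iota$.

By \eqref{m}, the fields \eqref{ext} solve the $ui$ and Maxwell equations with $j_i=\varrho=0$ in every theory. Only the $r$-independent component $\EE_{uu}$ remains. Consider
\begin{equation}
\mathcal R=\EE_{uu}-\PP(\lap)\lap\hat h\;.
\end{equation}
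By \eqref{weight2} and \eqref{ext}, $\mathcal R$ is the sum of a constant multiple of $\partial_u\lambda$ and an invariant quadratic form in the transverse derivatives of $\lambda$. By Section \ref{ssc:gauge}, it is unchanged under \eqref{moving} for any $Y$ satisfying \eqref{Y}.

Fix a point $(u_0,x_0)$. Let $Y[u,x]$ be the solution of \eqref{Y} whose value and gradient at $x$ are $-\lambda(u,x)$ and $-\dd\lambda(u,x)$. Let $f_u$ be the family of isometries with $f_{u_0}=\mathrm{id}$ and with the generator ${\star}\dd Y[u,f_u(x_0)]$. It exists near $u_0$, being the solution of an ordinary differential equation on the isometry group. In the new coordinates, $\tilde\lambda$ and $\dd\tilde\lambda$ vanish at $x_0$ for all these $u$. The term with $\partial_u\tilde\lambda$ then vanishes at $x_0$ too.

In Appendix \ref{apx:Q} we show that an invariant quadratic form, at a point where $\tilde\lambda=0$ and $\dd\tilde\lambda=0$, equals $\SSS(\lap)Q^2$. The polynomial $\SSS$ depends only on the form. Since $Q^2$ is gauge invariant and the point was arbitrary, we conclude that {\it in every theory the fields \eqref{ext} satisfy all source-free equations except one, which reads}
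\begin{equation}\label{exteq}
\PP(\lap)\,\lap\hat h+\SSS(\lap)\,Q^2=0\;.
\end{equation}

This answers the question of \cite{KZKP} for these waves. Once the background constants are adjusted, the rotational part $a_i$ of the metric is never corrected. The function $h$ is in general corrected, and the source of the correction is fixed by $Q^2$. For the class \eqref{five}, equation \eqref{hq} gives $\SSS=2\beta\Ld$.

Equation \eqref{exteq} can be integrated once. The Bochner formula and \eqref{ext} give $2Q^2=\lap(|\dd\lambda|^2+\Lambda_+\lambda^2)$, so that
\begin{equation}\label{extsol}
\PP(\lap)\hat h=h_0-\tfrac12\SSS(\lap)\bigl(|\dd\lambda|^2+\Lambda_+\lambda^2\bigr)\;,
\end{equation}
with $h_0$ harmonic. If $\PP=1+O(\text{couplings})$, the correction to $h$ can thus be written, at every order in the couplings, as a local expression in $\lambda$.

\subsection{Universal spacetimes of type II}\label{ssc:universal}

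A metric is called universal if every conserved symmetric rank-2 tensor constructed polynomially from the metric, the Riemann tensor and its covariant derivatives is a multiple of the metric \cite{CGHP}. We use two results of \cite{HPP}.

(i) A product of two 2-spaces of equal constant curvature is universal (Proposition 1.6 there).

(ii) A four-dimensional universal spacetime of type II is an Einstein space with $\Lambda\neq0$ and a recurrent principal null direction. Its metric locally has the form \eqref{metric}, \eqref{H} with $\Lambda_\pm=\Lambda$ (Sections 4 and 4.2 there).

Let us start from (ii). Since $\Lambda\neq0$, the shift \eqref{shift} can be used to set $g=0$. The $ui$ Einstein equation is then $\frac12{\star}\dd\,\rot a=\Lambda a$, see \eqref{s}. Hence $a={\star}\dd\lambda$ with $\lambda=\rot a/(2\Lambda)$, and $w=0$. The $uu$ equation is $\lap\hat h=0$. The candidates are thus the metrics \eqref{ext}, which were first obtained by Lewandowski \cite{Lew}.

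In the presence of a non-null electromagnetic field, Ortaggio \cite{Ortaggio} excluded the case $D\Psi_4\neq0$ by means of a tensor quadratic in $\nabla F$. In vacuum, a similar role can be played by the Bel--Robinson tensor $Z_{\alpha\beta\gamma\delta}$. We define
\begin{equation}\label{U}
U_{\mu\nu}=\nabla_\sigma Z_{\mu\alpha\beta\gamma}\,\nabla^\sigma Z_\nu{}^{\alpha\beta\gamma}\;.
\end{equation}
It is shown in Appendix \ref{apx:BR} that on the candidates
\begin{equation}\label{UQ}
U=c_0\,\Lambda^4Q^2\,\dd u^2\;,
\end{equation}
with a nonzero numerical constant $c_0$.

The tensor \eqref{U} is not conserved on a general spacetime. We therefore consider the Lagrangian
\begin{equation}\label{Lstar}
L_*=\bigl(R^{\mu\nu}-\tfrac14Rg^{\mu\nu}\bigr)U_{\mu\nu}\;,
\end{equation}
whose Euler--Lagrange tensor is conserved identically. On an Einstein space the bracket vanishes, so only its variation contributes. Since \eqref{UQ} is trace-free,
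\begin{equation}
\delta I_*=\int U^{\mu\nu}\,\delta\bigl(G_{\mu\nu}+\Lambda g_{\mu\nu}\bigr)\sqrt{-g}\,\dd^4x\;.
\end{equation}
The linearized Einstein operator is formally self-adjoint, because it is the Hessian of the Einstein--Hilbert action at a solution. The Euler--Lagrange tensor of $L_*$ is thus a constant multiple of this operator applied to $\delta g_{\mu\nu}=U_{\mu\nu}$. Such a perturbation only changes $h$, by $-\frac12c_0\Lambda^4Q^2$. By \eqref{ric} and \eqref{S}, the result is
\begin{equation}\label{ELstar}
-\tfrac12c_0\,\Lambda^4\,\lap(Q^2)\,\dd u^2\;.
\end{equation}

The tensor \eqref{ELstar} is a multiple of the metric only if $Q^2$ is harmonic. According to Appendix \ref{apx:Q}, for $\Lambda\neq0$ this is possible only if $Q_{ij}=0$. In that case $\lambda$ satisfies \eqref{Y}, and it is removed by \eqref{moving} with $Y=-\lambda$, as in \cite{Lew,Ortaggio}. We are left with
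\begin{equation}\label{KGT}
ds^2=ds_\perp^2-2\,\dd u\,\dd r+(\Lambda r^2-2h)\,\dd u^2\;,\quad\lap h=0\;,
\end{equation}
where $ds_\perp^2$ has curvature $\Lambda$. These are the Khlebnikov--Ghanam--Thompson waves \cite{KGT} on the (anti-)Nariai background.

The universality of \eqref{KGT} was put forward in \cite{CGHP,HMPP}, and it is covered by the analysis in Section 3.2.2 of \cite{Ortaggio}. It also follows at once from Section \ref{ssc:feq}. Take any conserved symmetric tensor, and subtract the multiple of the metric to which it reduces on the background by (i). For $a_i=g=0$, the weight argument leaves only the component $C(\lap)h\,\dd u^2$. As in \eqref{test1}, $C(0)=0$, so this vanishes for harmonic $h$.

We have thus proved that {\it a four-dimensional spacetime of Petrov type II is universal if and only if it is locally isometric to \eqref{KGT} with $\Lambda\neq0$}. Together with the results of \cite{HPP} for the other types, this classifies all universal spacetimes in four dimensions.

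For example, $\Lambda=-1$, $\lambda=x^2$, $\hat h=0$ in Poincar\'e coordinates give the Einstein metric
\begin{equation}\label{example}
\frac{\dd x^2+\dd y^2}{x^2}-2\,\dd u\,\dd r+(x^4-r^2)\,\dd u^2-4x\,\dd y\,\dd u\;.
\end{equation}
It has a recurrent null vector and constant invariants. However, $Q^2=18x^4$ and $\lap(Q^2)=216x^4$, so it is not universal. The statement in \cite{CGHP} that all four-dimensional Einstein metrics with holonomy in $\mathrm{Sim}(2)$ are universal must therefore be restricted, for $\Lambda\neq0$, to $Q_{ij}=0$.

\section{Properties of the gyraton solutions}\label{sc:prop}

When the transverse space is a sphere, the sources are restricted by integral constraints. We now show that these do not depend on the theory, although $\Mat$ and $\VV$ do. The argument is an elementary version of the Noether charge construction \cite{IW}. All integrals in this section are taken over the sphere with its area form.

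\subsection{An integral identity}

Take $u$-independent fields of the form \eqref{metric}--\eqref{F}, which need not solve \eqref{eq1}--\eqref{eq3}. Let $\xi$ be either $\partial_u$ or a transverse Killing vector $X={\star}\dd Y$ which preserves the fields. Then $\xi^\mu F_{\mu\nu}=-\Phi_{,\nu}$, where
\begin{equation}
\Phi=Er-\varphi\quad\text{or}\quad\Phi=-BY\;,
\end{equation}
respectively.

Vary the fields by the Lie derivative along $\eta(r)\xi$, where $\eta'$ has compact support. The variation is
\begin{equation}
\delta g_{\mu\nu}=2\eta'\,r_{,(\mu}\xi_{\nu)}\;,\qquad\delta A=\eta'\,\Phi\,\dd r\;.
\end{equation}
The scalar $L$ is constant and $\eta\xi$ is divergence-free, so $L\sqrt{-g}$ does not change. We integrate the first variation over $r$ and the sphere. The divergence term drops out, because nothing depends on $u$ and the variation has compact support in $r$. As $\eta'$ is arbitrary, \eqref{var} gives
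\begin{equation}\label{flux}
\int\bigl(\EE^r{}_\nu\,\xi^\nu+\Phi\,\MM^r\bigr)=0\;.
\end{equation}
Here $\EE^r{}_i=-\EE_{ui}$ and $\EE^r{}_u=-\EE_{uu}+a^i\EE_{ui}$.

\subsection{Charge, angular momentum and energy}

For $\xi=X$, the identity \eqref{flux} reads
\begin{equation}\label{offJ}
\int\bigl(\EE_{ui}X^i+BY\MM^r\bigr)=0\;.
\end{equation}
The left-hand side is linear in $v$, contains no $u$-derivatives, and is invariant under the rotations generated by $X$. It is thus unchanged if $v$ is frozen at a given $u$ and averaged over these rotations. Hence \eqref{offJ} holds for all $v$.

For $\xi=\partial_u$ and $r=0$ we obtain
\begin{equation}\label{offE}
\int\bigl(\EE_{uu}-a^i\EE_{ui}+\varphi\,\MM^r\bigr)=0\;.
\end{equation}
The only $u$-derivatives in the integrand are those in \eqref{weight2}. By \eqref{test1} they appear under a Laplacian and integrate to zero. Hence \eqref{offE} holds also for $u$-dependent fields.

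Combining \eqref{m}, \eqref{offJ} and \eqref{offE} with the field equations, we find that {\it in every theory a smooth gyraton on the sphere satisfies, for each $u$ and each solution $Y$ of \eqref{Y},}
\begin{gather}
\int\varrho=0\;,\label{conQ}\\
\int\bigl(j\cdot{\star}\dd Y+BY\varrho\bigr)=0\;,\label{conJ}\\
\int\bigl(\iota-a\cdot j+\varrho\,\varphi\bigr)=0\;.\label{conE}
\end{gather}
The total charge, angular momentum, and energy flux thus vanish. For a neutral gyraton, the last two conditions are the Einstein--Maxwell constraints of \cite{KZKP}.

\section{Green functions}\label{sc:green}

We call a theory {\it nondegenerate} on a given background if the polynomials $\det\Mat$ and $\PP$ are not identically zero. Both equal one in the Einstein--Maxwell theory, so this property persists for sufficiently small higher-derivative couplings. For the class \eqref{five} it means $\varepsilon\neq0$ and $(\alpha,\beta)\neq(0,0)$.

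Equation \eqref{eq1} is solved by
\begin{equation}\label{adj}
(g,w,\chi)^{\mathrm T}=\mathrm{adj}\,\Mat(\lap)\,y\;,\quad\det\Mat(\lap)\,y=(p,q,c)^{\mathrm T}\;,
\end{equation}
where $\mathrm{adj}\,\Mat$ is the adjugate matrix. The whole problem thus consists of scalar equations $\mathcal D(\lap)y=\sigma$ with nonzero polynomials $\mathcal D$. If $\mathcal D$ has simple roots $\mu$, then
\begin{equation}\label{greensol}
y(x)=-\sum_\mu\frac1{\mathcal D'(\mu)}\int G_\mu(x,x')\,\sigma(x')\sqrt{g'_\perp}\,\dd^2x'\;,
\end{equation}
where $(\lap-\mu)G_\mu=-\delta$. Multiple roots are treated by differentiating $G_\mu$ with respect to $\mu$, and one takes the real part at the end. Below, $\ell$ is the geodesic distance between $x$ and $x'$. On the curved spaces we write $\mu=-\Lambda_+\nu(\nu+1)$ with $\mathrm{Re}\,\nu\ge-\frac12$.

\subsection{The 2-plane $E^2$ and the 2-hyperboloid $H^2$}

The Green functions are standard, cf.\ Appendix D of \cite{KZKP}:
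\begin{equation}
\begin{aligned}
E^2:\quad G_\mu&=\frac1{2\pi}K_0(\sqrt\mu\,\ell)\;,\quad G_0=-\frac1{2\pi}\log\ell\;,\\
H^2:\quad G_\mu&=\frac1{2\pi}\mathrm Q_\nu\bigl(\cosh\sqrt{-\Lambda_+}\,\ell\bigr)\;.
\end{aligned}
\end{equation}
Formula \eqref{greensol} applies to compactly supported or sufficiently rapidly decreasing $\sigma$. The quadratic source in \eqref{eq3} need not be of this kind, so existence requires a separate argument.

A nonzero polynomial in $\lap$ maps the space of all smooth functions onto itself. On the plane this is the Malgrange--Ehrenpreis theorem \cite{Malgrange}. On the hyperboloid it is a case of Helgason's theorem that nonzero invariant differential operators on symmetric spaces of noncompact type are surjective on smooth functions \cite{Helgason}. The same is true for functions depending smoothly on the parameter $u$, since the completed projective tensor product of two surjections of Fr\'echet spaces is a surjection \cite{Treves}.

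We can therefore solve $\lap p=\Div j$ and $\lap c=-\varrho$, and obtain $q$ from the Poincar\'e lemma. We then solve \eqref{adj}, \eqref{eq2} and \eqref{eq3} in turn. Thus, {\it for $\Lambda_+\le0$ and a nondegenerate theory, a smooth exact gyraton exists for all smooth data $\iota$, $j_i$, $\varrho$.}

As an example, take the class \eqref{five} with $\beta\neq0$ and $\alpha+2\beta\Lambda_-\neq0$, and a source with $p=c=0$ and compactly supported $q$. We may set $g=\chi=0$, and \eqref{Mq} gives
\begin{equation}\label{lamq}
\lambda=\frac{2}{\alpha+2\beta\Lambda_-}\int\bigl(G_{-2\Lambda_+}-G_{\mu_*}\bigr)\,q\,\sqrt{g'_\perp}\,\dd^2x'\;,
\end{equation}
with $\mu_*=-\alpha/\beta-2\Ls$. The first term is the solution of \cite{KZKP} with a renormalized coupling. The second cancels its logarithmic singularity, so that the kernel is finite at $\ell=0$.

\subsection{The 2-sphere $S^2$}

For noninteger $\nu$ we have
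\begin{equation}
G_\mu=-\frac1{4\sin\pi\nu}\,\mathrm P_\nu\bigl(-\cos\sqrt{\Lambda_+}\,\ell\bigr)\;.
\end{equation}
For integer $\nu$ the zero modes must be projected out, as in \cite{KZKP}. To decide solvability we expand in spherical harmonics, on which $\lap=z_l=-l(l+1)\Lambda_+$. We call the theory {\it nonresonant} if $\det\Mat(z_l)\neq0$ and $\PP(z_l)\neq0$ for all $l\ge1$. The inverses of $\Mat(z_l)$ and $\PP(z_l)$ then grow at most polynomially in $l$, so they preserve smoothness.

The potential $c$ exists if \eqref{conQ} holds, and $p$, $q$ always exist. We choose all three with zero mean. Equation \eqref{eq1} then has a unique solution $(g,w,\chi)$ with zero mean.

Equation \eqref{eq2} is solvable exactly when this $w$ has no $l=1$ part. By \eqref{m} and \eqref{offJ}, the $l=1$ part of $m_2+Bm_3$ vanishes for all $g$, $\lambda$, $\chi$. This means that $\Mat(z_1)$ maps the plane $w=0$ into the plane $q+Bc=0$. Being invertible, it maps the first plane onto the second. Hence $w$ has no $l=1$ part if and only if $q+Bc$ has none, and this is the condition \eqref{conJ}.

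Finally, \eqref{eq3} is solvable exactly when its right-hand side has zero mean. By \eqref{offE}, this is the condition \eqref{conE}.

Thus, {\it for a nonresonant theory on the sphere, equations \eqref{eq1} and \eqref{eq2} have a smooth solution if and only if \eqref{conQ} and \eqref{conJ} hold. Such a solution extends to an exact smooth gyraton if and only if \eqref{conE} holds.} The solution is unique once the $l=0$ parts of $g$, $\lambda$, $\chi$, $h$ and the $l=1$ part of $\lambda$ are fixed. A nondegenerate theory has at most finitely many resonant values of $l$. Resonances of $\PP$ give smooth source-free waves, such as those found in \cite{GKPP}.

\section{Conclusion}\label{sc:concl}

We have shown that the reduction of the gyraton equations to linear transverse problems is not a special feature of the Einstein--Maxwell theory. It holds exactly in every local covariant theory of the metric and the electromagnetic field which admits a direct-product solution. The reduced system \eqref{eq1}--\eqref{eq3} is solvable for all smooth sources on the plane and the hyperboloid if the theory is nondegenerate. On the sphere, away from resonances, it is solvable under the theory-independent constraints \eqref{conQ}--\eqref{conE}.

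The source-free waves \eqref{ext} are not in general free of corrections, but the corrections affect only $g_{uu}$ and are generated by the scalar $Q^2$. In vacuum, the Lagrangian \eqref{Lstar} detects $Q^2$. It follows that the Khlebnikov--Ghanam--Thompson waves are the only universal spacetimes of type II in four dimensions.

We have computed $\Mat$, $\PP$ and $\VV$ explicitly only for the class \eqref{five}. For other Lagrangians they require an expansion of the field equations to second order. Nonlocal theories are not covered by our assumptions, and the solvability of the linear systems on the backgrounds \eqref{nhg} remains to be studied.

\appendix

\section{The field equations for quadratic invariants}\label{apx:curv}

Introduce $\theta^i=\dd x^i+a^i\dd u$, $\Pi=g_{\perp ij}\theta^i\theta^j$, and $\hat H=H+\frac12a^2$. The metric is then
\begin{equation}
ds^2=\Pi-2\,\dd u\,(\dd r+\hat H\,\dd u)\;.
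\end{equation}
The Einstein tensor listed in Appendix A of \cite{KZKP}, which assumes no gauge condition, is equivalent to
\begin{equation}\label{ric}
\Ric=\Lambda_-(ds^2-\Pi)+\Lambda_+\Pi+2\,\dd u\,s_i\theta^i+S\,\dd u^2\;.
\end{equation}
With $b=\rot a$ and $K_{ij}=a_{(i:j)}$,
\begin{align}
s&=\dd g+\tfrac12{\star}\dd b-\Lambda_+a\;,\label{s}\\
S&=\lap H+\tfrac12b^2-a\cdot{\star}\dd b+\Lambda_+a^2+(\partial_u+\partial_rH)\Div a\notag\\
&=\lap\hat H-K_{ij}K^{ij}+(\partial_u-a^i\partial_i+\partial_rH)\Div a\;.\label{S}
\end{align}
The second form of $S$ follows from
\begin{equation}
\tfrac12\lap a^2=K_{ij}K^{ij}+\tfrac12b^2+a\cdot(\dd\,\Div a-{\star}\dd b+\Lambda_+a)\;.
\end{equation}
For $a={\star}\dd\lambda$ we have $b=2(w+\Lambda_+\lambda)$ and $K_{ij}K^{ij}=Q^2$. Then $s$ is given by \eqref{sS0}, and $S=r\lap g+S_0$.

Since $R=2\Ls$ is constant, the Lagrangian \eqref{Leff} gives
\begin{equation}\label{Eq}
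\begin{gathered}
\EE_{\mu\nu}=\alpha G_{\mu\nu}+\Lambda_0g_{\mu\nu}+\beta\BB_{\mu\nu}-\varepsilon T^{\mathrm{M}}_{\mu\nu}\;,\\
\BB_{\mu\nu}=\Box R_{\mu\nu}+2R_{\mu\alpha\nu\beta}R^{\alpha\beta}-\tfrac12g_{\mu\nu}R_{\alpha\beta}R^{\alpha\beta}\;,
\end{gathered}
\end{equation}
and $\MM^\mu=\varepsilon\nabla_\nu F^{\mu\nu}$, where $T^{\mathrm M}$ is the Maxwell stress-energy tensor.

To calculate $\BB$, let $\delta$ denote the variation with $\delta g_{\mu\nu}=R_{\mu\nu}-\Lambda_-g_{\mu\nu}$. This tensor is divergence-free and has constant trace, and a constant rescaling of the metric does not change $\Ric$. The Lichnerowicz formula for the linearized Ricci tensor therefore gives
\begin{equation}\label{lich}
\BB=-2\,\delta\Ric+2\,\Ric^2-(\Lambda_+^2+\Lambda_-^2)\,ds^2\;,
\end{equation}
where $(\Ric^2)_{\mu\nu}=R_{\mu\alpha}R^\alpha{}_\nu$.

By \eqref{ric}, this variation is tangent to our family of metrics:
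\begin{equation}
\begin{gathered}
\delta g_{\perp ij}=\Ld\,g_{\perp ij}\;,\quad\delta a^i=s^i\;,\quad\delta\hat H=-\tfrac12S\;,\\
\delta\Lambda_+=-\Ld\Lambda_+\;,\quad\delta\Lambda_-=0\;,\quad\delta g=-\tfrac12\lap g\;.
\end{gathered}
\end{equation}
We can thus differentiate \eqref{s} and \eqref{S} directly. At fixed $a^i$, the quantities $b$, $K^i{}_j$, $\Div a$ and $\Lambda_+a_i$ are invariant under a constant rescaling of $g_\perp$. At $\Div a=0$, with $s'=\dd\lap g+{\star}\dd\lap w$, we find
\begin{equation}
\begin{aligned}
\delta s&=-\tfrac12s'-\Lambda_+s\;,\\
\delta S&=-\Ld(S+Q^2)-\tfrac12\lap S-2K^{ij}s_{i:j}\\
&\quad+(\partial_u-a^i\partial_i+\partial_rH)\lap g\;.
\end{aligned}
\end{equation}
Using also $\delta\theta^i=s^i\dd u$, equation \eqref{ric} gives
\begin{equation}
\begin{aligned}
\delta\Ric&=-\dd u\,s'_i\theta^i+(\delta S+\Lambda_-S+2s^2)\,\dd u^2\;,\\
\Ric^2&=\Lambda_-^2\,ds^2+\Ls\Ld\,\Pi+2\Ls\,\dd u\,s_i\theta^i\\
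&\quad+(2\Lambda_-S+s^2)\,\dd u^2\;.
\end{aligned}
\end{equation}
Substituting in \eqref{lich}, we obtain
\begin{equation}\label{Bfinal}
\begin{split}
\BB={}&\Ls\Ld(2\Pi-ds^2)+2\,\dd u\,(s'_i+2\Ls s_i)\theta^i\\
&+\bigl[(\lap+2\Lambda_+)S+2\Ld Q^2+4K^{ij}s_{i:j}-2s^2\\
&\qquad-2(\partial_u-a^i\partial_i+\partial_rH)\lap g\bigr]\dd u^2\;.
\end{split}
\end{equation}
As a check, the $r$-derivative of the square bracket is $(\lap+2\Ls)\lap g=\Div(s'+2\Ls s)$, as required by the conservation of $\BB$.

The electromagnetic field can be written as $F=E\,\dd r\wedge\dd u+\frac12B\epsilon_{ij}\theta^i\wedge\theta^j+\dd u\wedge\dd\chi$. It follows that $\nabla_\nu F^{r\nu}=-\lap\chi$. The remaining tensors are
\begin{equation}\label{rest}
\begin{aligned}
G&=\tfrac12\Ld(2\Pi-ds^2)-\tfrac12\Ls\,ds^2\\
&\quad+2\,\dd u\,s_i\theta^i+S\,\dd u^2\;,\\
T^{\mathrm M}&=\tfrac12(E^2+B^2)(2\Pi-ds^2)\\
&\quad-2\,\dd u\,(E\,\dd\chi-B\,{\star}\dd\chi)_i\theta^i+|\dd\chi|^2\dd u^2\;,\\
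T&=2\,\dd u\,j_i\theta^i+(j_u-2a\cdot j)\,\dd u^2\;.
\end{aligned}
\end{equation}
We insert \eqref{Bfinal} and \eqref{rest} in \eqref{Eq}. The terms with $ds^2$ and $\Pi$ give \eqref{bgq}. The terms with $\dd u\,\theta^i$ and the Maxwell equation give the matrix \eqref{Mq}. The terms with $\dd u^2$ at $r=0$ give \eqref{hq}.

\section{Quadratic invariants of $\lambda$}\label{apx:Q}

Let $(\lap+2\Lambda_+)\lambda=0$. Choose an oriented orthonormal transverse frame $e_1$, $e_2$. Let $\eth$ and $\bar\eth$ be the covariant derivatives along $e_1+ie_2$ and $e_1-ie_2$, acting on spin-weighted quantities. For spin weight $n$ they satisfy $\bar\eth\eth-\eth\bar\eth=2n\Lambda_+$, and on scalars $\lap=\eth\bar\eth$.

Put $\lambda_n=\eth^n\lambda$, so that $|\lambda_2|^2=2Q^2$. Starting from $\bar\eth\lambda_1=-2\Lambda_+\lambda$, the commutator gives by induction
\begin{equation}\label{lower}
\bar\eth\lambda_n=k_n\lambda_{n-1}\;,\qquad k_n=(n-2)(n+1)\Lambda_+\;.
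\end{equation}
All derivatives of $\lambda$ at a point are thus linear combinations of the $\lambda_n$ and $\bar\lambda_n$. A rotation-invariant quadratic form in these quantities is a finite sum $\sum_nc_n|\lambda_n|^2$. Where $\lambda_0=\lambda_1=0$, only the terms with $n\ge2$ survive.

From \eqref{lower} we obtain
\begin{equation}\label{rec}
\lap|\lambda_n|^2=|\lambda_{n+1}|^2+(k_n+k_{n+1})|\lambda_n|^2+k_n^2|\lambda_{n-1}|^2\;.
\end{equation}
Because $k_2=0$, induction shows that each $|\lambda_n|^2$ with $n\ge2$ is a polynomial in $\lap$ applied to $Q^2$. This is the statement used in Section \ref{ssc:waves}.

Now let $\Lambda_+\neq0$, and suppose that $f=|\lambda_2|^2$ is harmonic and positive on some open set. By \eqref{lower} and \eqref{rec},
\begin{equation}
\lap f=|\lambda_3|^2+4\Lambda_+f\;,\qquad|\dd f|^2=|\lambda_3|^2f\;.
\end{equation}
For $y=\log f$, these relations and $\lap f=0$ give
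\begin{equation}
\lap y=4\Lambda_+\;,\qquad|\dd y|^2=-4\Lambda_+\;.
\end{equation}
The Bochner formula then reads
\begin{equation}
0=\tfrac12\lap|\dd y|^2=y_{:ij}y^{:ij}-4\Lambda_+^2\;.
\end{equation}
In two dimensions, however, $y_{:ij}y^{:ij}\ge\frac12(\lap y)^2=8\Lambda_+^2$. This is a contradiction. Hence $\lap(Q^2)=0$ implies $Q_{ij}=0$.

\section{The Bel--Robinson tensor}\label{apx:BR}

Consider the Einstein metrics \eqref{ext} with $\Lambda_\pm=\Lambda\neq0$ and $\lap\hat h=0$. We use the parallelly transported null tetrad of \cite{KZKP}, with $k=\partial_r$, and the corresponding spinor dyad $o_A$, $\iota_A$. The Weyl scalars in Section IV\,C of \cite{KZKP} give $\Psi_0=\Psi_1=0$ and
\begin{equation}\label{psis}
\Psi_2=-\tfrac13\Lambda\;,\qquad D\Psi_4=\partial_r\Psi_4=-i\Lambda\,Q_{ij}\bar m^i\bar m^j\;,
\end{equation}
so that $|D\Psi_4|^2=\frac12\Lambda^2Q^2$. By equation (56) of \cite{HPP}, the Weyl spinor and its derivative are
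\begin{equation}\label{dpsi}
\begin{aligned}
\Psi_{ABCD}&=6\Psi_2\,o_{(A}o_B\iota_C\iota_{D)}+\dots\;,\\
\nabla_{EE'}\Psi_{ABCD}&=D\Psi_4\bigl[4\,o_{(A}o_Bo_C\iota_{D)}\,o_E\\
&\qquad\quad+o_Ao_Bo_Co_D\,\iota_E\bigr]\bar\iota_{E'}+\dots\;.
\end{aligned}
\end{equation}
The displayed terms have boost weights $0$ and $-1$, and the dots denote terms of lower weight.

The Bel--Robinson tensor is $\Psi_{ABCD}\bar\Psi_{A'B'C'D'}$, up to normalization. Its derivative thus has boost weight at most $-1$. A rank-2 tensor has no components of weight below $-2$, so only the displayed terms contribute to \eqref{U}.

If both derivatives in \eqref{U} act on unprimed spinors, the term contains $\bar\iota_{E'}\bar\iota^{E'}=0$. The same is true of its complex conjugate. The two remaining terms are products of the spinor
\begin{equation}
X_{EE'AB}=\Psi_B{}^{CDF}\,\nabla_{EE'}\Psi_{ACDF}
\end{equation}
with its complex conjugate, contracted over $EE'$.

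The term with $o_Ao_Co_Do_F$ does not contribute to $X$, since the other factor contains only two spinors $\iota$. For the other term we use
\begin{equation}
\begin{aligned}
4\,o_{(A}o_Co_D\iota_{F)}&=\iota_A\,o_Co_Do_F+3\,o_A\,o_{(C}o_D\iota_{F)}\;,\\
6\,o_{(B}o_C\iota_D\iota_{F)}&=3\,o_B\,o_{(C}\iota_D\iota_{F)}+3\,\iota_B\,o_{(C}o_D\iota_{F)}\;.
\end{aligned}
\end{equation}
The only nonvanishing contraction is
\begin{equation}
o_{(C}o_D\iota_{F)}\,o^{(C}\iota^D\iota^{F)}=-\tfrac13\;,
\end{equation}
and therefore
\begin{equation}
X_{EE'AB}=-3\,\Psi_2\,D\Psi_4\;o_Ao_B\,o_E\bar\iota_{E'}+\dots\;.
\end{equation}
The two remaining terms are complex conjugates of each other, and each is real. They thus add up to $\pm18\,|\Psi_2D\Psi_4|^2k_\mu k_\nu$, with the sign depending on the signature convention. With \eqref{psis}, this proves \eqref{UQ}.

\end{document}
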